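\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mumall}{\ensuremath{\mu\mathsf{MALL}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iso}{\leftrightarrow}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\inl}{\mathtt{inl}\,}
\newcommand{\inr}{\mathtt{inr}\,}
\newcommand{\fold}{\mathtt{fold}\,}
\newcommand{\leaf}{\mathtt{leaf}}
\newcommand{\fix}{\mathbf{fix}\,}
\newcommand{\lett}[2]{\mathtt{let}\ #1=#2\ \mathtt{in}\ }
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}[1]{\underline{#1}}

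\title{Full Completeness for Linear, Reversible Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chardonnet, Saurin and Valiron translate a linear language of reversible programs, called isos, into circular proofs of \mumall. We turn this translation into a two-way correspondence. We add mutual structural recursion and one constant, a numbering of binary trees. Three classes of maps between closed inductive types then coincide: the maps computed by isos, the primitive recursive bijections with primitive recursive inverse, and the isomorphisms of positive circular \mumall. Isomorphism is meant in the proof-theoretic sense, that both composites are $\beta\eta$-equal to the axiom. The main step is the removal of ancillae: on $\N^k$ with $k\ge2$, structural recursion alone defines every such bijection. The constant cannot be dropped, since structural recursion defines no bijection between $\N$ and $\N\otimes\N$. A variant of the correspondence covers proofs with arbitrary cuts.
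\end{abstract}

\maketitle

\section{Introduction}

A proof of $A\vdash B$ can be run. Cut it against a proof of $A$, eliminate the cut, and a proof of $B$ comes out. The Curry-Howard correspondence rests on this observation, and at its best it works in both directions: every program of a language is a proof in a logic, and every proof behaves like some program. The second half is what we call full completeness.

A reversible program comes with an inverse that undoes it~\cite{Ben73}. Its logical counterpart is an \emph{isomorphism}: a pair of proofs of $A\vdash B$ and $B\vdash A$ whose two composites are equal to the axiom. Isomorphic types have been classified for multiplicative-additive linear logic~\cite{DL23}, and for recursive polynomial types when a program may fold and unfold only finitely often~\cite{Fio04}.

Chardonnet, Saurin and Valiron~\cite{CSV25}, building on~\cite{SVV18}, connect the two notions in the presence of recursion. Their programs, called \emph{isos}, use pattern-matching and structural recursion. Isos are bijections, and they compute all primitive recursive functions with the help of \emph{ancillae}, that is, extra registers initialized to zero. Every iso translates into a circular proof of \mumall, linear logic with fixed points. This proof is valid for the bouncing criterion of~\cite{BDKS22}, and its cut-elimination simulates evaluation. Two problems are left open there. First, the proofs of an iso and of its inverse are shown to cancel on each closed value, but their composite is not compared with the identity proof. Second, the translation goes one way only. The Cantor pairing is given as an example of a missing program, and the authors suggest relaxing both the termination criterion and the validity criterion to accommodate it.

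Later work has addressed expressivity on the language side. Chardonnet, Lemonnier and Valiron~\cite{CLV24} obtain all computable partial injections by giving up termination and exhaustivity. Palazzo and Roversi~\cite{PR26} capture the polynomial-time bijections with polynomial-time inverse, without garbage but with auxiliary stacks that start empty. Neither result concerns proofs.

\medskip
\emph{This paper determines which isomorphisms of circular proofs are reversible programs.}

\subsection*{Contributions}
Call a bijection \emph{two-way primitive recursive} if it and its inverse are primitive recursive. The condition on the inverse is not automatic~\cite{CF69}. We extend the language of~\cite{CSV25} with mutual structural recursion, a slightly more liberal treatment of base cases and empty types, and one constant $\tau$ that numbers binary trees. We prove the following.
\begin{itemize}
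\item Full completeness. Between closed inductive types, the isos, the two-way primitive recursive bijections and the isomorphisms of positive circular \mumall{} are the same maps (Theorem~\ref{thm:main}). The decidable thread criterion of~\cite{BDS16} suffices, and bouncing threads are not needed.
\item Reduction to the identity. The translations of an iso and of its inverse compose to the axiom up to $\beta\eta$-conversion. This also holds for the translation of~\cite{CSV25} (Corollary~\ref{cor:identity}).
\item No ancillae. For $k\ge2$, every two-way primitive recursive permutation of $\N^k$ is an iso of type $\N^k\iso\N^k$ using neither $\tau$ nor mutual recursion (Theorem~\ref{thm:ancilla}).
\item Sharpness. Without $\tau$, the last statement fails for $k=1$, and there is no iso of type $\N\iso\N\otimes\N$ (Corollary~\ref{cor:cantor}). So the language of~\cite{CSV25} is not fully complete, and no program in it computes the Cantor pairing.
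\item Arbitrary cuts. Adding reversible updates controlled by arbitrary circular proofs gives exactly the isomorphisms of full circular \mumall{} between the same types (Theorem~\ref{thm:cuts}).
\end{itemize}

Several ingredients come from elsewhere. The removal of ancillae starts from the completeness of Reversible Primitive Permutations~\cite{PPR20} and from Bennett's uncomputation~\cite{Ben73}. It then uses effective versions of two classical devices for infinite groups: writing a map as a commutator with a shift~\cite{And58}, and generating a symmetric group from permutations with large fixed sets~\cite{DNT86}. Generators for groups of subrecursive permutations were studied by Volkov~\cite{Vol08}. Our upper bound on proofs extends to arbitrary inductive types the first-order case of a theorem of Kuperberg, Pinault and Pous~\cite{KPP21}, that affine cyclic proofs over list types are primitive recursive.

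\subsection*{Organization of the paper}
Section~\ref{sec:background} fixes notation and states the results that we import. Section~\ref{sec:isos} presents the language. Section~\ref{sec:comp} shows which bijections it defines and why $\tau$ is needed. Section~\ref{sec:proofs} translates isos into proofs, bounds the functions that proofs compute, and establishes the correspondence.

\section{Technical Background}\label{sec:background}

\subsection{Types and values}
\emph{Types} are the closed expressions of the first grammar below. \emph{Patterns} are the well-typed expressions of the second in which no variable occurs twice.
\[
A,B::=\one\mid A\oplus B\mid A\otimes B\mid \mu X.A\mid X
\qquad
v,w::=x\mid()\mid\inl v\mid\inr v\mid(v,w)\mid\fold v
\]
A \emph{value} is a closed pattern. We write $\sem A$ for the set of values of type $A$, and $|v|$ for the number of constructors in $v$. A type is called empty, inhabited, finite or infinite according to $\sem A$. The \emph{context} of a pattern is the list of its typed variables, which we identify with their tensor product. All subterms of patterns of type $A$ have their types in a finite set $\mathrm{cl}(A)$, obtained from $A$ by taking components and unfolding. Emptiness and finiteness are decidable.

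We use the Booleans $\two=\one\oplus\one$, the numbers $\N=\mu X.\one\oplus X$ with constructors $0$ and $S$, and the integers $\Z=\one\oplus(\N\oplus\N)$, whose zero is $\inl()$. We also use the lists of bits $L=\mu X.\one\oplus(\two\otimes X)$, and the binary trees $T=\mu X.\one\oplus(X\otimes X)$ with constructors $\leaf$ and $s\cdot t$. A function on values is \emph{primitive recursive} (PR) if it is so under a standard coding of terms.

\begin{lem}[Pumping]\label{lem:pump}
A type $A$ is infinite if and only if there are an inhabited type $C$ and patterns $u(x):A$ and $p(x):C$, with $x:C$ as their only variable and $p(x)\neq x$. In that case $A$ has $\Omega(n)$ values of size at most $n$.
\end{lem}
\begin{proof}
A sufficiently deep value has two nested subterms of the same type $C\in\mathrm{cl}(A)$, which gives $u$ and $p$. Conversely, for $c\in\sem C$ the values $u(p^k(c))$ are distinct and have size $O(k+1)$.
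\end{proof}

\subsection{Background on RPP}
The Reversible Primitive Permutations (RPP) are a class of permutations of the sets $\Z^m$. The class contains the successor and the map $(z,y)\mapsto(z+|y|,y)$, where $|y|$ is the absolute value. We need only the following.

\begin{fact}[\cite{PPR20,MR22,CSV25}]\label{fact:rpp}
For every PR function $g:\N^r\to\N$ there is a permutation $F$ in RPP such that, for all $x\in\N^r$, the $(r+1)$th coordinate of $F(x,0,\dots,0)$ is $g(x)$. Every permutation in RPP is computed by an iso of~\cite{CSV25} of type $\Z^m\iso\Z^m$.
\end{fact}

\subsection{Background on \mumall}
The logic \mumall{} extends multiplicative-additive linear logic, here without atoms, by fixed points $\mu$ and $\nu$ and their unfolding rules. A \emph{pre-proof} is a possibly infinite derivation. It is \emph{circular} if it has finitely many distinct subtrees. A \emph{thread} is a sequence of formula occurrences going up a branch, each descending from the previous one. It \emph{progresses} if it is principal infinitely often and the least formula that it meets infinitely often, for the subformula order, is a $\nu$-formula. A \emph{proof} is a pre-proof in which every infinite branch carries a progressing thread~\cite{BDS16}. This condition is decidable for circular pre-proofs, and it implies bouncing validity.

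As usual, $\Gamma\vdash B$ stands for ${}\vdash\Gamma^\bot,B$, and exchange is left implicit. A pre-proof is \emph{positive} if all its sequents have this form, with $\Gamma$ and $B$ made of types. Its rules are then the following.
\begin{gather*}
\frac{}{A\vdash A}\qquad
\frac{\Gamma\vdash C\quad C,\Delta\vdash B}{\Gamma,\Delta\vdash B}\qquad
\frac{}{\vdash\one}\qquad
\frac{\Gamma\vdash A\quad\Delta\vdash B}{\Gamma,\Delta\vdash A\otimes B}\qquad
\frac{\Gamma\vdash A_i}{\Gamma\vdash A_1\oplus A_2}\qquad
\frac{\Gamma\vdash A[\mu X.A/X]}{\Gamma\vdash\mu X.A}\\[1ex]
\frac{\Gamma\vdash B}{\one,\Gamma\vdash B}\qquad
\frac{A_1,A_2,\Gamma\vdash B}{A_1\otimes A_2,\Gamma\vdash B}\qquad
\frac{A_1,\Gamma\vdash B\quad A_2,\Gamma\vdash B}{A_1\oplus A_2,\Gamma\vdash B}\qquad
\frac{A[\mu X.A/X],\Gamma\vdash B}{\mu X.A,\Gamma\vdash B}
\end{gather*}
In a positive pre-proof, a thread progresses exactly when it lies on the left and is principal infinitely often. A pattern $v:A$ with context $\Theta$ gives a finite proof $\ul v$ of $\Theta\vdash A$, made of axioms and right rules. We write $\pi;\pi'$ for the cut of $\pi$ against $\pi'$.

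A \emph{$\beta$-step} is one of the usual steps of cut-elimination: a key case, an axiom case, or the commutation of a cut with another rule, possibly a cut. An \emph{$\eta$-step} expands an axiom by one connective. Limits of pre-proofs are taken level by level.

\begin{fact}[\cite{BDS16,BDKS22,Sau23}]\label{fact:cutelim}
From every proof there is a sequence of $\beta$-steps converging to a cut-free proof of the same sequent.
\end{fact}

We use the relational semantics (see~\cite{EJS25}). Extend $\sem{-}$ to all formulas by giving dual connectives the same finite values. An \emph{experiment} of a pre-proof is a finite subtree that keeps one premise of each rule for $\&$ and all premises of the other rules. Its occurrences are labelled by values, in accordance with the rules, and the two sides of an axiom or of a cut get equal labels. The denotation $\sem\pi$ is the set of labellings of the conclusion that arise from experiments. For a pre-proof of $A\vdash B$ it is a relation between $\sem A$ and $\sem B$. It is unchanged by $\beta$- and $\eta$-steps, and it interprets cut as composition.

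\begin{defi}
Let $A,B$ be types. A pre-proof $\pi$ of $A\vdash B$ is \emph{normalizing} if, for each $a\in\sem A$, finitely many $\beta$-steps lead from $\ul a;\pi$ to some $\ul b$.
\end{defi}

In that case $\sem\pi$ is the total function $a\mapsto b$. Normalizing pre-proofs are closed under cut. Every proof of $A\vdash B$ is normalizing. Indeed, a cut-free proof of ${}\vdash B$ uses only right rules, so it has no infinite branch and is some $\ul b$. The sequence given by Fact~\ref{fact:cutelim} reaches this finite limit in finitely many steps.

\section{First-order Isos}\label{sec:isos}

\subsection{Patterns and typing}
To \emph{split} a pattern at a variable $x$ is to replace $x$ by $()$, $(x_1,x_2)$ or $\fold x'$, according to its type. If $x$ has a sum type, the pattern is replaced by two patterns, with $\inl x'$ and $\inr x'$ in place of $x$.

\begin{defi}[Decomposition]
A \emph{decomposition} of $A$ is a list of patterns obtained from the single pattern $x:A$ by finitely many splittings, and by deleting patterns that contain a variable of empty type.
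\end{defi}

Each value of $A$ matches exactly one pattern of a decomposition. The sets of patterns accepted by the predicate $\mathtt{OD}$ of~\cite{CSV25} are decompositions. A pattern whose variables have inhabited types belongs to a decomposition in which all variables have inhabited types: split along the pattern, then delete.

Fix once and for all a two-way PR bijection $\tau:\sem T\to\sem\N$. The choice does not matter.

\begin{defi}[Isos]\label{def:iso}
A \emph{clause set} of type $A\iso B$ is a list $\{v_1\iso e_1\mid\dots\mid v_n\iso e_n\}$, where
\[
e::=w\ \mid\ \lett{p}{\omega\,q}e .
\]
Here $p$ and $q$ are tuples of variables, and every variable is used exactly once after it is bound. The patterns $v_i$ must form a decomposition of $A$, and the final patterns $w_i$ of the $e_i$ a decomposition of $B$.

A \emph{system} is a list of equations $f_1=\omega_1,\dots,f_k=\omega_k$ between names and clause sets. Each $\mathtt{let}$ in it calls either a previously defined iso or one of the $f_j$. The input and output types of each $f_i$ are written as tensor products, each with one \emph{marked} factor. Its decompositions start from the corresponding tuples of variables, and calls to $f_i$ take and return such tuples. Whenever a clause with left pattern $v$ and final pattern $w$ contains a call $\mathtt{let}\ p=f_j\,q$, we require that:
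\begin{itemize}
\item the marked variable of $q$ is a strict subterm of the marked entry of $v$;
\item the marked variable of $p$ is a strict subterm of the marked entry of $w$.
\end{itemize}
An \emph{iso} is one of the constants $\tau:T\iso\N$ and $\tau^\bot:\N\iso T$, or a clause set calling previously defined isos, or a component of a system. A system with one equation is written $\fix f.\omega$.
\end{defi}

We regard the splittings as part of a typing derivation, so that derivations can be checked mechanically.

\begin{rem}[Simple isos]\label{rem:simple}
Call an iso \emph{simple} if it uses no constant, its systems have one equation, and its patterns satisfy $\mathtt{OD}$. Every iso of~\cite{CSV25} is simple. The only difference is that we omit the side conditions of~\cite{CSV25} on the base cases of a recursion, which ask that some marked input be closed and that closed marked inputs go to closed marked outputs. These conditions play no role in termination. Among the simple isos below, only $\mathtt{zeros}$ and its inverse are affected.
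\end{rem}

\subsection{Evaluation and inversion}
To evaluate a clause set on a value, find the matching clause, perform its $\mathtt{let}$s in order, and return the final pattern. The constants compute $\tau$ and $\tau^{-1}$. The inverse $\omega^\bot$ exchanges the two sides of each clause, reverses the order of the $\mathtt{let}$s and inverts each of them. Definition~\ref{def:iso} is symmetric, so $\omega^\bot$ is an iso, and it is simple if $\omega$ is.

\begin{lem}\label{lem:bij}
An iso $\omega:A\iso B$ computes a bijection $\sem\omega:\sem A\to\sem B$, whose inverse is $\sem{\omega^\bot}$.
\end{lem}
\begin{proof}
Evaluation terminates, by induction on the definition of $\omega$ and, within a system, on the size of the marked input. A finite evaluation of $\omega$ from $a$ to $b$, read backwards, is an evaluation of $\omega^\bot$ from $b$ to $a$. The same holds with $\omega$ and $\omega^\bot$ exchanged.
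\end{proof}

We call a bijection \emph{definable} if it is some $\sem\omega$, and we then write $A\cong B$. Definable bijections are closed under composition, inverse, $\otimes$ and $\oplus$. They include folding, the unit law for $\otimes$, and the associativity, commutativity and distributivity laws. All of this also holds for simple isos.

\section{Computational Content}\label{sec:comp}

In Sections~\ref{sec:absorb} and~\ref{sec:ancilla} all isos are simple, and ``definable'' and $\cong$ refer to simple isos. We put $K=\N\otimes\N$.

\subsection{Absorbing a register}\label{sec:absorb}
We use four recursive isos. In each of them the first factor is marked on both sides.
\begin{align*}
\mathtt{It}(\omega)&=\fix f.\left\{\begin{array}{rcl}
(0,x)&\iso&(0,x)\\
(Sn,x)&\iso&\lett{y}{\omega\,x}\lett{(m,z)}{f(n,y)}(Sm,z)
\end{array}\right\}\\
\mathtt{half}&=\fix f.\left\{\begin{array}{rcl}
0&\iso&(0,\mathtt{ff})\\
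S0&\iso&(0,\mathtt{tt})\\
SSn&\iso&\lett{(m,b)}{f\,n}(Sm,b)
\end{array}\right\}\\
\mathtt{bits}&=\fix f.\left\{\begin{array}{rcl}
(0,c)&\iso&([\,],c)\\
(Sn,c)&\iso&\lett{(d,b)}{\mathtt{half}\,c}\lett{(l,e)}{f(n,d)}(b::l,e)
\end{array}\right\}\\
\mathtt{zeros}&=\fix f.\left\{\begin{array}{rcl}
{[\,]}&\iso&(0,\inl())\\
\mathtt{tt}::l&\iso&(0,\inr l)\\
\mathtt{ff}::l&\iso&\lett{(n,r)}{f\,l}(Sn,r)
\end{array}\right\}
\end{align*}
The first computes $(n,x)\mapsto(n,\omega^n x)$. The other three have types $\N\iso\N\otimes\two$, $K\iso L\otimes\N$ and $L\iso\N\otimes(\one\oplus L)$.

\begin{lem}\label{lem:absorb}
We have $\N\cong\N\oplus\N$, and $\N\cong\Z$ by a map that preserves $0$. Moreover $K\cong K\oplus K$, and $K\otimes R\cong K$ for every type $R$ built from $\one$ and $\N$ by $\oplus$ and $\otimes$. These bijections can be chosen two-way PR.
\end{lem}
\begin{proof}
The iso $\mathtt{half}$ gives $\N\cong\N\oplus\N$. Hence $K\cong K\oplus K$ and $\N\cong\one\oplus\N\cong\Z$. Using $\mathtt{bits}$, then $\mathtt{zeros}$, then $\mathtt{bits}^\bot$, we get
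\[
K\cong L\otimes\N\cong\N\otimes(\one\oplus L)\otimes\N\cong K\oplus(\N\otimes L\otimes\N)\cong K\oplus(\N\otimes K)\cong\N\otimes K .
\]
The statement for $R$ follows by induction. All the maps involved are visibly PR.
\end{proof}

\subsection{Removing the ancillae}\label{sec:ancilla}
A permutation $\theta$ of a type $Y$ is \emph{cleanly definable} if, for some $s\geq1$, there is a definable permutation $G$ of $Y\otimes\Z^s$ with $G(y,0)=(\theta y,0)$ for all $y$. Nothing is required of $G$ when the ancillae are not zero. Cleanly definable permutations are closed under composition, inverse, tensoring with an identity, and conjugation by definable bijections.

\begin{lem}[Updates]\label{lem:update}
For every PR function $g:\N^r\to\N$, the permutation $(x,z)\mapsto(x,z+g(x))$ of $\N^r\otimes\Z$ is cleanly definable.
\end{lem}
\begin{proof}
Add each $x_i$ to a fresh ancilla, by applying $\mathtt{It}$ to the successor of $\Z$. Apply to the ancillae the permutation $F$ of Fact~\ref{fact:rpp}, and add the absolute value of the result to $z$. Then undo $F$ and the copying.
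\end{proof}

\begin{lem}[Uncomputation]\label{lem:bennett}
Every two-way PR permutation $\theta$ of $\N^r$ is cleanly definable.
\end{lem}
\begin{proof}
Let $\kappa:\N^r\cong\Z^r$ be given by Lemma~\ref{lem:absorb}, so that $\kappa(0)=0$. For a PR map $h:\N^r\to\N^r$, put
\[
U_h(x,y)=\bigl(x,\ \kappa^{-1}(\kappa y+\kappa h(x))\bigr).
\]
Each coordinate of $\kappa h$ is a difference of two PR functions with values in $\N$. So $U_h$ is cleanly definable by Lemma~\ref{lem:update}. Applying $U_\theta$, then the swap, then the inverse of $U_{\theta^{-1}}$ gives
\[
(x,0)\mapsto(x,\theta x)\mapsto(\theta x,x)\mapsto(\theta x,0).
\]
Through $\kappa$, the second component counts as $r$ further ancillae.
\end{proof}

The next lemma neutralizes the unknown behaviour on nonzero ancillae.

\begin{lem}[Commutator]\label{lem:comm}
If $\varphi$ is a two-way PR permutation of $K$, then the permutation $\varphi\oplus\id$ of $K\oplus K$ is definable.
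\end{lem}
\begin{proof}
Define $\theta$ on $K\otimes\Z$ by $\theta(x,z)=(\varphi x,z)$ if $z\ge0$, and $\theta(x,z)=(x,z)$ otherwise. Since $K\otimes\Z\cong\N^3$, Lemma~\ref{lem:bennett} gives a definable permutation $G$ of $K\otimes\Z\otimes\Z^s$ that acts as $\theta$ on the slice $\Sigma=\{(x,z,0)\}$. Thus $G$ preserves both $\Sigma$ and its complement.

By distributivity, each $\Z^m$ is isomorphic to a type $\one\oplus R$, with $R$ as in Lemma~\ref{lem:absorb} and with $0$ sent to $\inl()$. Hence the permutation $\sigma$ that adds $1$ to $z$ on $\Sigma$, and fixes all other points, is definable.

Consider $G\sigma G^{-1}\sigma^{-1}$. Outside $\Sigma$ it is the identity, because $\sigma$ is. On $\Sigma$ it restores $z$, and it applies to $x$ first $\varphi^{-1}$ if $z\ge1$, then $\varphi$ if $z\ge0$. So it sends $(x,0,0)$ to $(\varphi x,0,0)$ and fixes every other point. Finally,
\[
K\otimes\Z^{s+1}\cong K\oplus(K\otimes R)\cong K\oplus K
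\]
by a bijection sending $(x,0,0)$ to $\inl x$. Conjugating by it yields $\varphi\oplus\id$.
\end{proof}

\begin{thm}[No ancillae]\label{thm:ancilla}
Let $k\ge2$. Every two-way PR permutation of $\N^k$, or of $\Z^k$, is computed by a simple iso from that type to itself.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:absorb} it suffices to treat a permutation $\varphi$ of $K$. Use $K\cong K\oplus K\oplus K$ to give each element one of three colours $0,1,2$. For the purposes of the argument, number the elements of $K$ in a two-way PR manner, so that the colour of an element is its number modulo $3$. This numbering need not be definable.

\emph{Permutations fixing a colour.} A two-way PR permutation that fixes every element of one colour is definably conjugate to some $\varphi'\oplus\id$, with $\varphi'$ two-way PR. It is definable by Lemma~\ref{lem:comm}.

\emph{Involutions.} Let $\iota$ be a PR involution. Each of its orbits misses some colour. Let $\iota_c$ agree with $\iota$ on the orbits whose least missing colour is $c$, and be the identity elsewhere. Then $\iota_c$ is a PR involution fixing colour $c$, and $\iota=\iota_0\iota_1\iota_2$. So $\iota$ is definable.

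\emph{The general case.} Let $s_n$ be the least multiple of $3$ outside the set
\[
\{s_i,\ \varphi(s_i),\ \varphi^{-1}(s_i): i<n\}.
\]
The sequence is strictly increasing and $s_n\le9n$. So the sequence, its range, and its inverse on that range are PR. By construction the sets $\{s_n,\varphi(s_n)\}$ are pairwise disjoint. Let $\iota$ exchange $s_n$ with $\varphi(s_n)$ for all $n$, and let $\iota'$ exchange $s_n$ with $3n+1$ for all $n$. Both are PR involutions. Since $\iota\varphi$ fixes every $s_n$, the permutation $\chi=\iota'\iota\varphi\iota'$ fixes colour $1$. Hence $\varphi=\iota\iota'\chi\iota'$ is definable.
\end{proof}

\begin{rem}\label{rem:relative}
Lemmas~\ref{lem:bennett} and~\ref{lem:comm} and Theorem~\ref{thm:ancilla} use only two properties of the class PR. It contains the initial functions and is closed under composition and primitive recursion, and its updates are cleanly definable. They therefore hold for any class with these two properties, in any extension of the language by constants.
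\end{rem}

\subsection{Arbitrary types}
We now allow all isos. Since $K\cong\N\oplus K$ and $\N\cong\one\oplus\N$, we have $\one\oplus K\cong K$. The constant $\tau$ then gives
\[
\N\cong T\cong\one\oplus(T\otimes T)\cong\one\oplus K\cong K .
\]
Together with Lemma~\ref{lem:absorb}, this shows that
\begin{equation}\label{eq:poly}
R\otimes\N\cong\N\quad\text{for every type $R$ built from $\one$, $\N$ and $T$ by $\oplus$ and $\otimes$.}
\end{equation}

\begin{lem}\label{lem:timesN}
If $A$ is inhabited, then $A\otimes\N\cong\N$.
\end{lem}
\begin{proof}
For each inhabited $B\in\mathrm{cl}(A)$, choose a decomposition $v_0,\dots,v_r$ of $B$ in which $v_0$ is closed and all variables have inhabited types. No $v_i$ is a variable. Let $D\ge2$ bound the number of variables in all the chosen patterns. Let $M$ be the sum of $D$ copies of $\one$, with values $0,\dots,D-1$, and put $P=M\otimes\N$. We define a system of isos $f_B:B\otimes P\iso T\otimes\N$, with marked factors $B$ and $T$.

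Decompose $T$ along its right spine into $w_0,\dots,w_{D+r-1}$. Here $w_j=t_1\cdot(t_2\cdots(t_j\cdot\leaf))$, except that in the last pattern the final $\leaf$ is replaced by a variable. So $w_j$ has at least $j$ variables, and it is not itself a variable. For each $c<D$, if $w_c$ has variables $t_1,\dots,t_e$, the iso $f_B$ has the clause
\[
(v_0,(c,n))\ \iso\ \lett{(t_1,\dots,t_e,m)}{\rho\,n}(w_c,m).
\]
For $1\le i\le r$, let $v_i$ have variables $x_1:B_1,\dots,x_d:B_d$, and let $w_{D+i-1}$ have variables $t_1,\dots,t_e$. Then $e\ge D\ge d$, and $f_B$ has the clause
\[
\begin{array}{rcl}
(v_i,y)&\iso&\lett{(y_0,\dots,y_d)}{\sigma\,y}\\
&&\lett{(t_1,m_1)}{f_{B_1}(x_1,y_1)}\cdots\ \lett{(t_d,m_d)}{f_{B_d}(x_d,y_d)}\\
&&\lett{(t_{d+1},\dots,t_e,m)}{\rho'(y_0,m_1,\dots,m_d)}(w_{D+i-1},m).
\end{array}
\]
Isos $\rho,\sigma,\rho'$ of the required types exist by~\eqref{eq:poly}. Both sides are decompositions, and each $x_j$ and each $t_j$ is a strict subterm of the marked entry. So this is a system, and $A\otimes\N\cong A\otimes P\cong T\otimes\N\cong\N$.
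\end{proof}

\begin{prop}\label{prop:types}
Every infinite type $A$ satisfies $A\cong K$. Every bijection between finite types is definable.
\end{prop}
\begin{proof}
Take $C$, $u$ and $p$ from Lemma~\ref{lem:pump}. Choose a decomposition $p,q_1,\dots,q_r$ of $C$ in which all variables have inhabited types. We have $r\ge1$, because a smallest value of $C$ does not match $p$. Let $Q$ be the sum of the contexts $\vec x_i$ of the $q_i$, with injections $\mathtt{in}_i$. The iso
\[
\fix f.\{\,p(x)\iso\lett{(n,z)}{f\,x}(Sn,z)\ \mid\ q_i\iso(0,\mathtt{in}_i\,\vec x_i)\ \ (1\le i\le r)\,\}
\]
shows that $C\cong\N\otimes Q$. Hence $C\cong\N$ by Lemma~\ref{lem:timesN}.

A decomposition of $A$ containing $u$ gives either $A\cong C$, or $A\cong C\oplus Q'$ with $Q'$ inhabited. In the second case, Lemma~\ref{lem:timesN} gives
\[
A\cong\N\oplus Q'\cong(Q'\otimes\N)\oplus Q'\cong Q'\otimes\N\cong\N .
\]
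In both cases $A\cong\N\cong K$.

For a finite type, keep splitting, and delete whenever possible. A pattern that survives deletion has a closed instance, so its size is bounded and the process stops. Thus the list of all values is a decomposition, and any bijection can be tabulated.
\end{proof}

\subsection{The constant is necessary}
Call a type \emph{thin} if it has $O(n)$ values of size at most $n$. The context of a pattern of a thin type is thin. If an inhabited tensor product is thin, then its factors are thin, and by Lemma~\ref{lem:pump} at most one of them is infinite.

\begin{thm}\label{thm:thin}
Let $\omega:A\iso B$ be an iso that uses no constant. If $A$ is thin, then there is $c$ such that $|a|\le c\,|\omega a|$ for all $a\in\sem A$. In particular, $B$ is thin.
\end{thm}
\begin{proof}
The inequality implies that $B$ is thin, because $\omega$ is a bijection. To prove it, ignore the clauses whose left context is empty as a type, since they never fire. Draw an edge from each clause set occurring in $\omega$ to those that it calls. We argue by induction on the strongly connected components of this graph, callees first.

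Suppose that $\omega$ lies on no cycle. The context of each clause is thin and inhabited. A $\mathtt{let}$ applies an earlier iso to a factor of this context. By induction it shrinks sizes by at most a constant factor, so the next context is again thin. Composing these finitely many steps gives the inequality.

Suppose now that $\omega$ lies in a component $\mathcal C$ containing a cycle. Call \emph{internal} the calls that stay in $\mathcal C$. The marked input factor of each member of $\mathcal C$ is infinite, since following a cycle produces a pattern $p(x)$ as in Lemma~\ref{lem:pump}.

Consider a clause with an internal call, in a member of $\mathcal C$ whose domain is thin. The marked argument of the call is the only variable of infinite type in the left pattern. So the clause has no other internal call, and the $\mathtt{let}$s preceding the call are bijections between finite types. Three facts follow.
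\begin{itemize}
\item The domain of the callee is thin. Hence all members of $\mathcal C$ have thin domains.
\item The input of the clause and the argument of the call differ in size by at most a constant.
\item Every value in the domain of the callee is the argument of this call for some input.
\end{itemize}

Let the \emph{depth} $d(a)$ of an input $a$ be the number of nested internal calls that it causes. We claim that each member $f$ of $\mathcal C$ has only finitely many inputs of depth $0$. Otherwise some clause of $f$ without internal calls has an infinite context. Then $f$ has $\Omega(n)$ inputs of depth $0$ and size at most $n$. Going backwards along a cycle of length $\ell$ through $f$, we obtain a map $g$ on the inputs of $f$ such that evaluation on $g(a)$ calls $f$ on $a$ after $\ell$ internal calls. This map is injective, raises the depth by $\ell$, and raises the size by at most a constant. The inputs $g^j(a)$, with $j\le n$, $d(a)=0$ and $|a|\le n$, are therefore distinct. They are $\Omega(n^2)$ in number and have size $O(n)$, which contradicts thinness.

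It follows that $|a|=O(d(a)+1)$. Finally $d(a)<|\omega a|$, because the marked output of a clause strictly contains that of its internal call.
\end{proof}

\begin{cor}\label{cor:cantor}
No iso without constants has type $\N\iso\N\otimes\N$. Theorem~\ref{thm:ancilla} fails for $k=1$, even with mutual recursion.
\end{cor}
\begin{proof}
The type $\N$ is thin and $\N\otimes\N$ is not. Applying Theorem~\ref{thm:thin} to $\omega^\bot$ shows that an iso $\omega:\N\iso\N$ without constants grows at most linearly. This excludes the PR involution that exchanges $2n+1$ and $2^{n+1}$ for all $n$.
\end{proof}

\section{Proof-Theoretical Content}\label{sec:proofs}

A positive pre-proof is a program in the following sense. A \emph{call} consists of a subtree together with values for its left formulas.
\begin{itemize}
\item An axiom returns its value.
\item A left rule removes the head constructor of the principal value and calls the corresponding premise.
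\item A right rule calls its premises in order and adds one constructor to the results.
\item A cut calls its left premise and passes the result to its right premise.
\end{itemize}
A \emph{run} lists the calls in the order in which they start. The finite runs correspond exactly to the experiments.

\subsection{Translating isos into \mumall}

\begin{lem}\label{lem:prproofs}
The functions $\N^r\to\N$ denoted by positive circular proofs include the initial functions and are closed under composition and primitive recursion. The same holds for arbitrary circular proofs. Moreover, $\tau$ and $\tau^{-1}$ are denoted by positive circular proofs.
\end{lem}
\begin{proof}
From a proof $\rho$ of $Y\vdash Y$ we build a proof of $\N,Y\vdash Y$ that iterates it. Unfold $\N$ and distinguish cases. In the zero case, remove the unit and use the axiom. In the successor case, cut $\rho$ on $Y$ and loop back to the root. The thread on $\N$ validates the loop. Iterating finite proofs gives an eraser $\N\vdash\one$ and a duplicator $\N\vdash\N\otimes\N$, and hence projections and composition. Primitive recursion is the iteration of a map $(i,x,y)\mapsto(i+1,x,g(i,x,y))$.

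Put $\mathrm{code}(\leaf)=0$ and $\mathrm{code}(s\cdot t)=1+\langle\mathrm{code}(s),\mathrm{code}(t)\rangle$, for a PR pairing function. This is computed by a proof with one back-edge on $s$ and one on $t$, and $\tau(t)$ is a PR function of $\mathrm{code}(t)$.

For $\tau^{-1}$, consider the operations $o_0(s)=\leaf\cdot s$ and $o_1(a\cdot(b\cdot s))=(b\cdot a)\cdot s$, where $o_1$ fixes the trees of any other shape. Both have finite proofs. By induction on $t$, some word in $o_0,o_1$ sends every $s$ to $t\cdot s$: for $t=b\cdot a$, apply the word for $b$, then the word for $a$, then $o_1$. So every tree is obtained from $\leaf$ by such a word. The length and the $i$th letter of the word for $\tau^{-1}(n)$ are PR in $n$ and $i$. One iteration on the state $(n,i,s)$ therefore computes $\tau^{-1}$.
\end{proof}

\begin{lem}\label{lem:empty}
If $E$ is an empty type, every sequent $E,\Gamma\vdash B$ made of types has a positive circular proof.
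\end{lem}
\begin{proof}
Let $O=\mu X.X$. Unfolding $O$ forever proves any sequent $O,\Gamma\vdash B$, so it suffices to prove $E\vdash O$. We do so simultaneously for all empty types in $\mathrm{cl}(E)$, starting each time with a left rule. For a fixed point or a sum, the premises have the same form, and we use back-edges. For a product $E_1\otimes E_2$ with, say, $E_1$ empty, we cut a back-edge to $E_1\vdash O$ against $O,E_2\vdash O$. An infinite branch either ends by unfolding $O$ forever, or decomposes a descendant of $E$ infinitely often.
\end{proof}

\begin{prop}[Translation]\label{prop:translation}
Every iso $\omega:A\iso B$ has a positive circular proof $\pi_\omega$ of $A\vdash B$ with $\sem{\pi_\omega}=\sem\omega$.
\end{prop}
\begin{proof}
We use induction on the definition of $\omega$. Lemma~\ref{lem:prproofs} treats the constants, and a clause set is handled like a system without recursive calls.

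For a component $f_i:A_1\otimes\dots\otimes A_m\iso B$ of a system, we build a pre-proof $\pi_i$ of $A_1,\dots,A_m\vdash B$. It starts with one left rule for each splitting in the left decomposition. Deleted patterns are closed by Lemma~\ref{lem:empty}. Each remaining leaf is the context of a clause, and we continue by translating the expression of that clause.

A final pattern $w$ becomes $\ul w$. An expression $\lett{p}{\omega'q}e$ becomes a cut. Its right premise splits the tuple $p$ and continues with the translation of $e$. Its left premise is $\ul q;\pi_{\omega'}$ if $\omega'$ is an earlier iso, and a back-edge to $\pi_j$ if $\omega'=f_j$. The proof for $f_i$ is obtained from $\pi_i$ by left rules for $\otimes$.

This follows~\cite{CSV25}, with one change. The arguments of a recursive call stay separate formulas, and are not packed into a tuple and passed through a cut. That is why the threads need not bounce.

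Consider an infinite branch. If it enters the proof of an earlier iso, or one from Lemma~\ref{lem:empty}, it carries a progressing thread. Otherwise it takes the back-edges of the system infinitely often. Between two of them, follow the marked factor down to the marked variable of the next call. This variable is a strict subterm, so the thread is principal at least once. It then passes unchanged through the cuts of the preceding $\mathtt{let}$s, and becomes the marked factor of the callee. The resulting thread progresses.

Finally, a run of $\pi_\omega$ performs the same matchings and calls as the evaluation of $\omega$, so the denotations agree.
\end{proof}

\subsection{From proofs to primitive recursion}
A run never copies a constructor, and each call creates at most one. Therefore:
\begin{equation}\label{eq:size}
\begin{gathered}
\text{in a run on an input of total size $n$,}\\
\text{the call that starts after $t$ others has input of size at most $n+t$.}
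\end{gathered}
\end{equation}

\begin{thm}\label{thm:pr}
Every positive circular proof $\pi$ denotes a PR function.
\end{thm}
\begin{proof}
It suffices to bound the length of runs by a PR function of the input size $n$, since a run can then be simulated primitive recursively.

A \emph{control graph} is a finite directed graph with the following structure. Each vertex $u$ is labelled by a subproof of $\pi$ and by a set $P_u$ of \emph{tracked} left occurrences of its conclusion. For each premise of the last rule of that subproof, there is at most one edge out of $u$, and it leads to a vertex labelled by that premise. We require that every infinite path carry a progressing thread that is tracked from some point on. The finite graph of $\pi$, with all left occurrences tracked, is a control graph.

Given a run of the subproof at $u$, its \emph{segment} is the longest initial part in which every call is reached from the first one along a path of the graph starting at $u$. Call $u$ \emph{bounded} if the lengths of these segments have a PR bound in $n$. In the graph of $\pi$ the segments are whole runs. So the theorem follows from this claim, with $V=\emptyset$.

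\smallskip
\emph{Claim. Let $V$ be a set of bounded vertices of a control graph, closed under successors. If $|P_u|\le w$ for all $u\notin V$, then every vertex is bounded.}
\smallskip

We use induction on $w$ and, for fixed $w$, on the number of vertices outside $V$. Choose a strongly connected component $\mathcal C$ outside $V$ whose edges all end in $\mathcal C\cup V$. It suffices to show that each $u_0\in\mathcal C$ is bounded, since $\mathcal C$ can then be added to $V$. If no edge stays in $\mathcal C$, a segment is one call followed by at most two segments from vertices of $V$, and~\eqref{eq:size} gives a bound.

Otherwise we refine $\mathcal C$ by recording which occurrences still hold pieces of the initial input. The new vertices are the pairs $(u,O)$, with $u\in\mathcal C$ and $O\subseteq P_u$, that are reachable from $(u_0,P_{u_0})$ as follows. An edge $u\to u'$ within $\mathcal C$ gives an edge $(u,O)\to(u',O')$, where $O'$ consists of the descendants of $O$ that lie in $P_{u'}$. The pair $(u,O)$ inherits the edges from $u$ into $V$, and $V$ is left unchanged.

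The set $O$ is never empty. Indeed, a path from $u_0$ within $\mathcal C$ extends to a cycle. The thread carried by the infinite repetition of this cycle is tracked throughout some full turn. In particular $w\ge1$.

Call an edge between pairs \emph{special} if it comes from a left rule whose principal occurrence is in $O$. Crossing a special edge destroys a constructor of the initial input. By linearity, a segment from $u_0$ crosses at most $n$ special edges in total.

Let $H$ be the refined graph with the special edges deleted and with $P_u\setminus O$ tracked at $(u,O)$. It is a control graph. To see this, take an infinite path of pairs in $H$, and a progressing thread that lies in the sets $P_u$ from some point on. If the thread met $O$ after that point, it would stay in $O$ and would never be principal again. So it eventually lies in the sets $P_u\setminus O$. The graph $H$ tracks at most $w-1$ occurrences outside $V$. By induction all its vertices are bounded, say by a single monotone PR function $h$.

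Now divide a segment from $u_0$ just before each call that is reached by a special edge. This gives at most $n+1$ stretches. After $t$ calls have started, at most $t+1$ calls are pending, because a rule has at most two premises. The rest of the run consists of the runs of these pending calls, one after another. A stretch that begins at this point is thus a concatenation of at most $t+1$ blocks, each an initial part of a segment in $H$. By~\eqref{eq:size}, a block that begins after $s$ calls ends after at most $b(s)=s+h(n+s)$ calls. So the stretch ends after at most $c(t)=b^{t+1}(t)$ calls, and the whole segment has length at most $c^{n+1}(0)$. This bound is PR in $n$.
\end{proof}

\subsection{Isomorphisms of proofs}
Normal forms of circular proofs are usually infinite, so equality of proofs has to involve a limit.

\begin{defi}[$\beta\eta$-equality]
Two pre-proofs are \emph{convertible} if they are related by finitely many $\beta$- and $\eta$-steps, in either direction. We say that $\pi$ \emph{converges to} $\rho$ if, for every $k$, some pre-proof convertible with $\pi$ agrees with $\rho$ up to height $k$. We write $\pi\approx\pi'$ if $\pi$ and $\pi'$ converge to a common cut-free proof.

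A proof $\pi$ of $A\vdash B$ is an \emph{isomorphism} in a class of proofs if that class contains $\pi$ and a proof $\pi'$ of $B\vdash A$ such that $\pi;\pi'$ and $\pi';\pi$ are $\approx$-equal to the axioms.
\end{defi}

To a function $\varphi:\sem A\to\sem B$ we associate a cut-free pre-proof $R(\varphi)$ of $A\vdash B$. Starting from the pattern $x:A$, keep splitting the leftmost variable, and apply the corresponding left rule each time. When the pattern has become a value $a$, conclude with $\ul{\varphi(a)}$. An infinite branch consists of left rules only, so K\"onig's lemma yields a thread that is principal infinitely often. Thus $R(\varphi)$ is a proof, though not in general a circular one. The proof $R(\id)$ is the fully expanded form of the axiom.

\begin{thm}\label{thm:eq}
Let $\pi$ and $\pi'$ be normalizing pre-proofs of $A\vdash B$.
\begin{enumerate}
\item The pre-proof $\pi$ converges to $R(\sem\pi)$. Moreover, $R(\id);\pi$ reduces to $R(\sem\pi)$ by a convergent sequence of $\beta$-steps alone.
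\item We have $\pi\approx\pi'$ if and only if $\sem\pi=\sem{\pi'}$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The pre-proof $\pi$ is convertible with $\ul x;\pi$. Suppose that we have reached a subtree $\ul v;\pi$, where the pattern $v$ has leftmost variable $x$. By a backward $\beta$-step, cut an axiom on $x$ against $\ul v$. Expand this axiom by an $\eta$-step. It becomes a left rule whose premises are the proofs $\ul c$, for the one or two patterns $c$ that split $x$. Commute this left rule below both cuts, and reduce each $\ul c;\ul v$ to $\ul{v[c/x]}$. We obtain the next rule of $R(\sem\pi)$, with premises $\ul{v[c/x]};\pi$.

If instead $v$ is a value $a$, then $\ul a;\pi$ reduces to $\ul{\sem\pi(a)}$ in finitely many steps. Proceeding level by level proves convergence. For $R(\id);\pi$, the left rules are already present. We commute them below the cut, and reduce $\ul a;\pi$ wherever it appears.

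(2) One direction follows from (1). For the other, suppose that $\pi$ converges to a proof $\rho$. Each element of $\sem\rho$ comes from a finite experiment. It therefore belongs to the denotation of some pre-proof convertible with $\pi$, that is, to $\sem\pi$. Both $\sem\rho$ and $\sem\pi$ are total functions, so they are equal. The same applies to $\pi'$.
\end{proof}

\begin{cor}[Reduction to the identity]\label{cor:identity}
For every iso $\omega$, the composite $\pi_\omega;\pi_{\omega^\bot}$ is $\approx$-equal to the axiom, and $R(\id);(\pi_\omega;\pi_{\omega^\bot})$ reduces to $R(\id)$ by a convergent sequence of $\beta$-steps. The same holds for the isos of~\cite{CSV25} with their translation $\mathtt{Circ}$ in place of $\omega\mapsto\pi_\omega$.
\end{cor}
\begin{proof}
The composite is normalizing, and it denotes the identity by Lemma~\ref{lem:bij}. For $\mathtt{Circ}$ we use the simulation theorem of~\cite{CSV25}: if $\omega\,a$ evaluates to $b$, then $\ul a;\mathtt{Circ}(\omega)$ reduces to $\ul b$. Now apply Theorem~\ref{thm:eq}.
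\end{proof}

\subsection{The correspondence}

\begin{thm}[Full completeness]\label{thm:main}
For types $A,B$ and a function $\varphi:\sem A\to\sem B$, the following are equivalent.
\begin{enumerate}
\item An iso of type $A\iso B$ computes $\varphi$.
\item An isomorphism of positive circular proofs denotes $\varphi$.
\item The function $\varphi$ is a two-way PR bijection.
\end{enumerate}
The translation $\omega\mapsto\pi_\omega$ induces an isomorphism of groupoids, from isos modulo equality of denotations to isomorphisms of positive circular proofs modulo $\approx$.
\end{thm}
\begin{proof}
Proposition~\ref{prop:translation} and Corollary~\ref{cor:identity} show that (1) implies (2). If (2) holds, the two proofs denote mutually inverse functions by Theorem~\ref{thm:eq}. These are PR by Theorem~\ref{thm:pr}, which gives (3).

Assume (3). If $A$ and $B$ are finite, Proposition~\ref{prop:types} gives (1). Otherwise that proposition gives isos $\alpha:A\iso K$ and $\gamma:B\iso K$, which are two-way PR by the implications just proved. Then $\gamma\varphi\alpha^{-1}$ is a two-way PR permutation of $K$. It is definable by Theorem~\ref{thm:ancilla}, and hence so is $\varphi$.

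The last statement follows, because $\approx$ is equality of denotations and the translation preserves denotations.
\end{proof}

In particular, the Cantor pairing is an iso, and it is denoted by an isomorphism of circular proofs under the ordinary thread criterion.

The restriction to positive cuts matters. With arbitrary cut formulas, circular \mumall{} represents functions $g$ that are not PR~\cite{CD23}, and $(x,z)\mapsto(x,z+g(x))$ is then an isomorphism outside Theorem~\ref{thm:main}. These updates are all that is missing. For every circular proof $\pi$ of $\N^r\vdash\N$, with arbitrary cuts, add to the language a constant $\mathtt{add}_\pi$ of type $\N^r\otimes\Z\iso\N^r\otimes\Z$ computing $(x,z)\mapsto(x,z+\sem\pi(x))$, together with its inverse. No invertibility is asked of $\pi$, so typing derivations can still be checked mechanically.

\begin{thm}[Arbitrary cuts]\label{thm:cuts}
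A function between the values of two types is computed by an iso with the constants $\mathtt{add}_\pi$ if and only if it is denoted by an isomorphism of circular \mumall{} proofs.
\end{thm}
\begin{proof}
The constant $\mathtt{add}_\pi$ and its inverse have circular proofs: duplicate $x$, cut with $\pi$, and iterate the successor or the predecessor of $\Z$. So Proposition~\ref{prop:translation} extends to the larger language, with circular proofs in place of positive ones. Theorem~\ref{thm:eq} then gives one direction.

Conversely, let $\varphi$ be denoted by an isomorphism. The finite case is Proposition~\ref{prop:types}. In the infinite case, compose with isos to $K$ as before. We obtain a permutation of $K$ such that its coordinates, and those of its inverse, are denoted by circular proofs. The class of functions so denoted has the closure properties of Lemma~\ref{lem:prproofs}, and its updates are constants of the language. By Remark~\ref{rem:relative}, the permutation is definable.
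\end{proof}

\begin{cor}
Two types are isomorphic in circular \mumall, with positive or with arbitrary cuts, if and only if their sets of values have the same cardinality.
\end{cor}
\begin{proof}
An isomorphism denotes a bijection by Theorem~\ref{thm:eq}. The converse follows from Proposition~\ref{prop:types} and Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

\subsection*{Summary of the contribution}
On closed inductive types, isos and isomorphisms of positive circular proofs describe the same maps, namely the two-way primitive recursive bijections. Structural recursion already gives all such permutations of $\N\otimes\N$. It cannot, however, change the growth rate of a thin type. One numbering of trees, used together with mutual recursion, supplies every missing bijection. Neither lexicographic recursion nor a more liberal validity criterion is required.

\subsection*{Future works}
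Our results concern the types of~\cite{CSV25}, which have no atoms and no greatest fixed points. Atoms can be neither copied nor erased, so Lemma~\ref{lem:bennett} does not apply to them, and cardinality would have to be replaced by a finer invariant. We have not determined which bijections are denoted by positive pre-proofs that are valid only for the bouncing criterion. It would also be interesting to replace $\tau$ by a size-based termination criterion that keeps a direct translation into proofs.

\begin{thebibliography}{BDKS22}

\bibitem[And58]{And58} R.~D. Anderson. The algebraic simplicity of certain groups of homeomorphisms. \emph{Amer. J. Math.} 80, 1958.

\bibitem[BDKS22]{BDKS22} D.~Baelde, A.~Doumane, D.~Kuperberg and A.~Saurin. Bouncing threads for circular and non-wellfounded proofs. \emph{LICS} 2022. arXiv:2005.08257.

\bibitem[BDS16]{BDS16} D.~Baelde, A.~Doumane and A.~Saurin. Infinitary proof theory: the multiplicative additive case. \emph{CSL} 2016.

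\bibitem[Ben73]{Ben73} C.~H. Bennett. Logical reversibility of computation. \emph{IBM J. Res. Dev.} 17, 1973.

\bibitem[CD23]{CD23} G.~Curzi and A.~Das. Computational expressivity of (circular) proofs with fixed points. \emph{LICS} 2023.

\bibitem[CF69]{CF69} F.~B. Cannonito and M.~Finkelstein. On primitive recursive permutations and their inverses. \emph{J. Symbolic Logic} 34(4):634--638, 1969.

\bibitem[CLV24]{CLV24} K.~Chardonnet, L.~Lemonnier and B.~Valiron. Semantics for a Turing-complete reversible programming language with inductive types. \emph{FSCD} 2024. arXiv:2309.12151.

\bibitem[CSV25]{CSV25} K.~Chardonnet, A.~Saurin and B.~Valiron. A Curry-Howard correspondence for linear, reversible computation. \emph{Log. Methods Comput. Sci.} 21(3:4), 2025. arXiv:2302.11887.

\bibitem[DL23]{DL23} R.~Di~Guardia and O.~Laurent. Type isomorphisms for multiplicative-additive linear logic. \emph{FSCD} 2023. arXiv:2402.11987.

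\bibitem[DNT86]{DNT86} J.~D. Dixon, P.~M. Neumann and S.~Thomas. Subgroups of small index in infinite symmetric groups. \emph{Bull. London Math. Soc.} 18, 1986.

\bibitem[EJS25]{EJS25} T.~Ehrhard, F.~Jafarrahmani and A.~Saurin. On the denotation of circular and non-wellfounded proofs in linear logic with fixed points. \emph{LICS} 2025.

\bibitem[Fio04]{Fio04} M.~Fiore. Isomorphisms of generic recursive polynomial types. \emph{POPL} 2004.

\bibitem[KPP21]{KPP21} D.~Kuperberg, L.~Pinault and D.~Pous. Cyclic proofs, System T, and the power of contraction. \emph{Proc. ACM Program. Lang.} 5(POPL), 2021.

\bibitem[MR22]{MR22} G.~Maletto and L.~Roversi. Certifying algorithms and relevant properties of Reversible Primitive Permutations with Lean. arXiv:2201.10443, 2022.

\bibitem[PPR20]{PPR20} L.~Paolini, M.~Piccolo and L.~Roversi. A class of recursive permutations which is primitive recursive complete. \emph{Theoret. Comput. Sci.} 813, 2020.

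\bibitem[PR26]{PR26} M.~Palazzo and L.~Roversi. An implicit reversible characterization of two-way bijections. arXiv:2612.09705, 2026.

\bibitem[Sau23]{Sau23} A.~Saurin. A linear perspective on cut-elimination for non-wellfounded sequent calculi with least and greatest fixed-points. \emph{TABLEAUX} 2023.

\bibitem[SVV18]{SVV18} A.~Sabry, B.~Valiron and J.~K. Vizzotto. From symmetric pattern-matching to quantum control. \emph{FoSSaCS} 2018.

\bibitem[Vol08]{Vol08} S.~A. Volkov. Finite generability of some groups of recursive permutations. \emph{Discrete Math. Appl.} 18, 2008.

\end{thebibliography}

\end{document}
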